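\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\whdelta}{\widehat{\delta}}

\title{A Short Proof of Fractional Triangle Decomposition\\
at Partite Minimum Degree \(4n/5\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of He and Cheng that partite minimum
degree \(4n/5\) forces a fractional triangle decomposition in a
triangle-divisible tripartite graph with classes of size \(n\).  The proof
holds for every \(n\).  After normalizing a dual weighting by a perfect
matching, as they do, we pair up the neighbors of a vertex and sum a single
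inequality obtained from two triangles.  This replaces their entire routing
construction and its congestion analysis.
\end{abstract}

\section{Introduction}

Call a partial Latin square of order \(n\) \emph{\(\varepsilon\)-dense} when no
row, column or symbol takes part in more than \(\varepsilon n\) of its entries.
A conjecture of Daykin and H\"aggkvist~\cite{DH} asserts that such a square can
be completed when \(\varepsilon=1/4\).  Examples of Wanless~\cite{Wanless} rule
out any larger constant.

Completing a partial Latin square amounts to decomposing a dense subgraph of
\(K_{n,n,n}\) into triangles.  By a theorem of Barber, K\"uhn, Lo, Osthus and
Taylor~\cite{BKLOT}, it is asymptotically enough to solve the fractional version
of this problem.  This route gave the constant \(1/25\) to Bowditch and
Dukes~\cite{BD}, \(2/25\) to Yu and Feng~\cite{YF}, and every constant below
\(1/5\) to He and Cheng~\cite{HC}.  Independently of the last work, Allsop,
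Bowtell, Lesgourgues and Petrova~\cite{ABLP} reached \(0.231\).

The \emph{partite minimum degree} \(\whdelta(G)\) of a tripartite graph \(G\) is
the least number of neighbors that a vertex has in a class other than its own.
Our purpose is to give a simpler proof of the main theorem of~\cite{HC}.

\begin{theorem}[He and Cheng]\label{thm:main}
Let \(n\geq1\).  A triangle-divisible tripartite graph \(G\) with classes
\(X,Y,Z\) of size \(n\) admits a fractional triangle decomposition whenever
\[
    \whdelta(G)\geq\frac{4n}{5}.
\]
\end{theorem}

\begin{corollary}\label{cor:latin}
Given \(0<\varepsilon<1/5\), there is an \(n_0\) such that all
\(\varepsilon\)-dense partial Latin squares of order \(n\geq n_0\) can be
completed.
\end{corollary}

We know of two earlier proofs of Theorem~\ref{thm:main}.  Both start from
Farkas' lemma, which was applied to triangle decompositions by
Garaschuk~\cite{Garaschuk} and by Delcourt and Postle~\cite{DP}.  He and Cheng
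normalize a dual weighting by a minimum-weight perfect matching.  They then
build a fractional matching in the link of each vertex of \(Z\) from direct and
two-step routes, verify its feasibility, and bound the load on an edge in each
of three roles.  The proof in~\cite{ABLP}, which gives the better degree bound
\(0.769n\), balances the negative edges by norm minimization and a max-flow
min-cut argument, and then analyzes a non-uniform version of a discharging rule
from~\cite{DP}.

We keep two ideas of He and Cheng: the normalization, and the device of charging
a vertex through the non-neighbors of its matching partner.  The new step is
Lemma~\ref{lem:local}.  We arrange \emph{all} the neighbors of a vertex
\(z\in Z\) in pairs \((x_i,y_i)\), whether or not the two members of a pair are
adjacent, and add the inequalities for the triangles \(zx_iy_j\) and
\(zx_jy_i\).  When \(x_jy_j\) is a matching edge, this is the dual form of a
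two-step route in~\cite{HC}.  Allowing every index \(j\) makes direct routes
unnecessary, and the resulting error term is absorbed by the pairs of
nonnegative weight.  No fractional matching has to be constructed.  The only
outside results used for Theorem~\ref{thm:main} are the classical theorems of
Farkas, Hall and Egerv\'ary.

The normalization is in Section~\ref{sec:dual}, the proof of
Theorem~\ref{thm:main} in Section~\ref{sec:pairs}, and the standard passage to
Latin squares in Section~\ref{sec:completion}.

\section{Dual normalization}\label{sec:dual}

A tripartite graph is \emph{triangle-divisible} if each vertex has equally many
neighbors in the two classes not containing it.  A \emph{fractional triangle
decomposition} gives the triangles nonnegative values so that the values of the
triangles through any edge add up to one.  Call a weighting
\(w\colon E(G)\to\mathbb R\) \emph{admissible} if
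\[
    w(xy)+w(yz)+w(zx)\geq0\qquad\text{for every triangle }xyz\text{ of }G.
\]
Its \emph{total} is \(\sum_{e\in E(G)}w(e)\).

\begin{lemma}[Dual criterion]\label{lem:farkas}
If every admissible weighting of \(G\) has nonnegative total, then \(G\) admits
a fractional triangle decomposition.
\end{lemma}

\begin{proof}
By Farkas' lemma, a real system \(Wf=\mathbf 1\) has a solution \(f\geq0\)
provided that \(w^{\mathsf T}\mathbf 1\geq0\) for all \(w\) with
\(w^{\mathsf T}W\geq0\).  Take for \(W\) the incidence matrix of edges against
triangles.
\end{proof}

From here to the end of Section~\ref{sec:pairs}, \(G\) is as in
Theorem~\ref{thm:main} and \(q=n/5\), which need not be an integer.  Thus a
vertex has at most \(q\) non-neighbors in each class other than its own.

The next lemma is due to He and Cheng~\cite[Lemma~2.2]{HC}, and we include its
proof.  It uses Egerv\'ary's duality theorem for the assignment problem
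(see~\cite[Chapter~17]{Schrijver}): if a bipartite graph with real edge weights
\(w\) has a perfect matching, then it has a perfect matching \(M\) and real
vertex labels \(p_v\) such that \(w(xy)\geq p_x+p_y\) on all edges, with
equality on \(M\).

\begin{lemma}[Normalization]\label{lem:normal}
Any admissible weighting can be replaced by an admissible weighting with the
same total that is nonnegative on \(G[X,Y]\) and zero on some perfect matching
\(M\) of \(G[X,Y]\).
\end{lemma}

\begin{proof}
A nonempty set \(S\subseteq X\) has at least \(4q\) neighbors in \(Y\), and if
\(|S|>q\) then every vertex of \(Y\) has a neighbor in \(S\).  So \(G[X,Y]\) has
a perfect matching by Hall's theorem.  Take \(M\) and the labels \(p_v\) from
Egerv\'ary's theorem.  For each \(v\in X\cup Y\), subtract \(p_v\) from the
edges of \(G[X,Y]\) at \(v\), and add \(p_v\) to the edges from \(v\) to \(Z\).
A triangle through \(v\) has one edge of each kind, so its weight does not
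change.  By divisibility there are equally many edges of the two kinds, so the
total does not change.  The new weight of an edge \(xy\) of \(G[X,Y]\) is
\(w(xy)-p_x-p_y\), which is nonnegative and vanishes on \(M\).
\end{proof}

\section{Crossed pairs}\label{sec:pairs}

Let \(w\) be an admissible weighting normalized as in Lemma~\ref{lem:normal}.
For \(v\in X\cup Y\), let \(v^*\) be the partner of \(v\) in \(M\), and let
\(a(v)\geq0\) be the sum of the weights of the edges of \(G[X,Y]\) at \(v\).
For \(z\in Z\), let \(b(z)\) be the sum of the weights of all edges at \(z\).

\begin{lemma}[Local inequality]\label{lem:local}
For every \(z\in Z\),
\begin{equation}\label{eq:local}
    2q\,b(z)+\sum_{\substack{v\in X\cup Y\\ v^*z\notin E(G)}}a(v)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
By divisibility, \(z\) has the same number \(m\geq4q\) of neighbors in \(X\) and
in \(Y\).  List them as \(x_1,\dots,x_m\) and \(y_1,\dots,y_m\) so that every
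edge of \(M\) with both ends adjacent to \(z\) has the form \(x_iy_i\).  The
remaining neighbors are paired arbitrarily.  Put
\[
    g_i=w(zx_i)+w(zy_i),\qquad I=\{i:g_i<0\},\qquad P=\sum_{i\notin I}g_i\geq0.
\]
If \(i\in I\), then \(x_iy_i\notin M\), since otherwise \(zx_iy_i\) would be a
triangle of weight \(g_i<0\).  By the choice of the lists, both \(x_i^*\) and
\(y_i^*\) are then non-neighbors of \(z\).  In particular, \(|I|\leq q\).

Fix \(i\in I\), and let \(J\) be the set of indices \(j\) for which \(x_iy_j\)
and \(x_jy_i\) are both edges, allowing \(j=i\).  Each condition excludes at
most \(q\) indices, so \(|J|\geq m-2q\geq2q\).  For \(j\in J\), adding the
weights of the triangles \(zx_iy_j\) and \(zx_jy_i\) gives
\[
    w(x_iy_j)+w(x_jy_i)+g_i+g_j\geq0.
\]
Sum this over \(j\in J\).  Since \(w\geq0\) on \(G[X,Y]\), the first two terms
contribute at most \(a(x_i)+a(y_i)\).  The third contributes
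\(|J|g_i\leq2qg_i\), and the fourth at most \(P\).  Hence
\[
    a(x_i)+a(y_i)+2qg_i+P\geq0.
\]
Now sum over \(i\in I\).  As \(|I|P\leq2qP\) and \(\sum_{i\in I}g_i+P=b(z)\),
we obtain
\[
    \sum_{i\in I}\bigl(a(x_i)+a(y_i)\bigr)+2q\,b(z)\geq0.
\]
The vertices \(x_i,y_i\) with \(i\in I\) are distinct and all occur in the sum
in~\eqref{eq:local}, whose other terms are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:farkas} and~\ref{lem:normal}, it suffices to show that \(w\)
has nonnegative total.  Sum~\eqref{eq:local} over \(z\in Z\).  Each term
\(a(v)\geq0\) occurs at most \(q\) times, once for each non-neighbor of \(v^*\)
in \(Z\).  Therefore
\[
    0\leq 2q\sum_{z\in Z}b(z)+q\sum_{v\in X\cup Y}a(v)
     =2q\sum_{e\in E(G)}w(e),
\]
because the \(b(z)\) count each edge meeting \(Z\) once and the \(a(v)\) count
each other edge twice.  Since \(q>0\), the total is nonnegative.
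\end{proof}

\begin{remark}\label{rem:asym}
The constant \(1/5\) comes from the estimate \(|J|\geq n-3q\geq2q\).  The same
proof allows a separate bound for the class \(Z\).  Let \(q,r>0\) be arbitrary.
Suppose that, in each class other than its own, a vertex of \(X\cup Y\) has at
most \(q\) non-neighbors and a vertex of \(Z\) has at most \(r\).  Then
divisibility and
\[
    \kappa:=n-2q-r\geq\max\{2q,r\}
\]
suffice for a fractional triangle decomposition.  Indeed, Hall's condition still
holds because \(q\leq n/4\).  We have \(|I|\leq r\leq\kappa\) and
\(|J|\geq\kappa\), so~\eqref{eq:local} holds with \(\kappa\) in place of \(2q\).
The final summation goes through because \(q\leq\kappa/2\).
\end{remark}

\section{Latin square completion}\label{sec:completion}

\begin{proof}[Proof of Corollary~\ref{cor:latin}]
We use \cite[Corollary~1.6]{BKLOT} in the following form.  Suppose that, for all
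large \(n\), every triangle-divisible tripartite graph with classes of size
\(n\) and \(\whdelta\geq\gamma n\) admits a fractional triangle decomposition.
Then, for each \(\eta>0\) and all large \(n\), the edges of every such graph
with \(\whdelta\geq(\gamma+\eta)n\) can be partitioned into triangles.  By
Theorem~\ref{thm:main} we may take \(\gamma=4/5\), and we choose
\(\eta=1/5-\varepsilon\).

Let \(L\) be an \(\varepsilon\)-dense partial Latin square of order \(n\).  Its
entries are edge-disjoint triangles in the complete tripartite graph on its
rows, columns and symbols.  Let \(H\) consist of the edges that these triangles
leave uncovered.  A vertex lying in \(t\leq\varepsilon n\) of the triangles has
exactly \(n-t\) neighbors in each other class of \(H\).  So \(H\) is
triangle-divisible and \(\whdelta(H)\geq(1-\varepsilon)n=(\gamma+\eta)n\).  For
large \(n\), the edges of \(H\) can therefore be partitioned into triangles, and
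these triangles fill the empty cells of \(L\) to give a Latin square.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLP}
J.~Allsop, C.~Bowtell, T.~Lesgourgues and K.~Petrova,
Improved bounds on completion of partial Latin squares,
arXiv:2609.37877 (2026).

\bibitem{BKLOT}
B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Taylor,
Clique decompositions of multipartite graphs and completion of Latin squares,
\emph{J. Combin. Theory Ser. A} 151 (2017), 146--201.

\bibitem{BD}
F.~C.~Bowditch and P.~J.~Dukes,
Fractional triangle decompositions of dense 3-partite graphs,
\emph{J. Comb.} 10 (2019), 255--282.

\bibitem{DH}
D.~E.~Daykin and R.~H\"aggkvist,
Completion of sparse partial Latin squares,
in \emph{Graph Theory and Combinatorics (Cambridge, 1983)},
Academic Press, 1984, 127--132.

\bibitem{DP}
M.~Delcourt and L.~Postle,
A proof of Nash-Williams' conjecture,
arXiv:2606.11178 (2026).

\bibitem{Garaschuk}
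K.~Garaschuk,
\emph{Linear Methods for Rational Triangle Decompositions},
Ph.D. thesis, University of Victoria, 2014.

\bibitem{HC}
H.~He and G.~Cheng,
Fractional triangle decompositions at partite minimum degree \(4n/5\),
arXiv:2609.31758 (2026).

\bibitem{Schrijver}
A.~Schrijver,
\emph{Combinatorial Optimization: Polyhedra and Efficiency},
Springer, 2003.

\bibitem{Wanless}
I.~M.~Wanless,
A generalisation of transversals for Latin squares,
\emph{Electron. J. Combin.} 9 (2002), R12.

\bibitem{YF}
S.~Yu and T.~Feng,
On the completion of \(\epsilon\)-dense partial Latin squares,
arXiv:2606.31143 (2026).

\end{thebibliography}

\end{document}
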